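\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}
\newtheorem{assump}[equation]{Assumption}

\newcommand{\dual}{\widehat}
\newcommand{\hilbert}{\mathcal{H}}
\newcommand{\mean}{\mathbf{m}}
\newcommand{\ip}[2]{(#1 \mid #2)}
\newcommand{\relT}{relative Property~\textup{(T)}}
\DeclareMathOperator{\re}{Re}

\title[Relative Property (T) for commutator subgroups]{Relative Property (T) for Commutator Subgroups\\ via Positive-Definite Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D10, 22D55, 43A35}
\keywords{relative Property (T), nilpotent subgroup, positive-definite function, spectral measure}

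\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chatterji, Morris, and Shah, which passes from relative Property~(T) for $(G/A,H/A)$ to relative Property~(T) for $(G,\overline{[H,H]})$. Here $A$ is an abelian normal subgroup of~$G$ contained in~$H$, and the finite $H$-invariant measures on the dual of~$A$ are assumed to be carried by the fixed points. The proof consists of two inequalities for one explicit positive-definite function on~$G/A$. It needs neither Borel cocycles nor measurable selection, and it improves the constants. It covers the version for triples, and the application to nilpotent normal subgroups.
\end{abstract}

\maketitle

\section{Introduction}

A closed subgroup~$H$ of a locally compact group~$G$ is said to form a pair $(G,H)$ with \emph{\relT} when a unitary representation of~$G$ cannot have almost-invariant vectors without having a nonzero vector fixed by~$H$. (Section~\ref{PairsSect} has the definitions and the standing countability assumption. For background, see \cite[\S1.4]{BHV}.) Abelian normal subgroups can be studied with the spectral theorem, as in \cite{CornulierTessera}, and I.~Chatterji, D.~W.~Morris, and R.~Shah showed that the nilpotent case reduces to the abelian one.

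\begin{notation}
The closure of $[H,H]$ is denoted by~$H^{(1)}$, and $H^{ab} = H/H^{(1)}$. If $A$ is a closed, abelian, normal subgroup of~$G$, then $G$ acts on the dual group~$\dual A$ by $(g\lambda)(a) = \lambda(g^{-1}ag)$.
\end{notation}

\begin{thm}[{\cite[Thm.~1.2]{CMS}}] \label{Nilpotent}
For a closed, nilpotent, normal subgroup~$N$ of a locally compact group~$G$, \relT\ for $(G,N)$ is equivalent to \relT\ for $(G/N^{(1)}, N^{ab})$.
\end{thm}

P.~W.~Nowak \cite{Nowak} recently used this to establish Property~(T) for quotients of mapping class groups. It follows by induction from the main theorem of~\cite{CMS}:

\begin{thm}[{\cite[Thm.~1.5]{CMS}}] \label{Main}
Suppose $A \subseteq H$ are closed subgroups of a locally compact group~$G$, with $A$ abelian and normal in~$G$. Suppose also that the fixed points of~$H$ in~$\dual A$ carry every finite $H$-invariant measure on~$\dual A$. Then \relT\ for $(G/A,H/A)$ implies \relT\ for $(G,H^{(1)})$.
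\end{thm}

The case where $G = H$ and $A$ is central is due to J.-P.~Serre \cite[Thm.~1.7.11]{BHV}. For normal~$H$, G.~Dumas and I.~Vergara \cite[Thm.~1.8]{DumasVergara} have adapted the ideas of~\cite{CMS} to uniformly bounded representations.

Our purpose is to give a simpler proof of Theorem~\ref{Main}, and of its stronger form for triples (Theorem~\ref{Triple}). The proof in~\cite{CMS} uses the structure theory of systems of imprimitivity to describe a representation~$\pi$ by a Borel cocycle over~$\dual A$. From the cocycle, it builds a fibered tensor product of $\pi$ with~$\overline\pi$, on which $A$ acts trivially. Perturbation estimates then produce an $H^{(1)}$-invariant vector in each fiber, and the von~Neumann Selection Theorem assembles these into a vector for~$\pi$.

Two observations make this machinery unnecessary. First, only one matrix coefficient of the fibered tensor product matters. It can be written down directly from the spectral measure of~$\pi|_A$, and it is positive definite by the Schur Product Theorem. Second, no invariant vector has to be constructed. Every normalized positive-definite function~$\phi$ on a countable group~$\Gamma$ satisfies
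$$ 2 \, \bigl(\text{mean of $|\phi|^2$ over $\Gamma$}\bigr) \ \le \ 1 + \bigl(\text{mean of $\phi$ over $[\Gamma,\Gamma]$}\bigr) , $$
and this numerical inequality can simply be integrated over the fixed points in~$\dual A$.

\begin{rem}
The plan of applying the hypothesis to a representation of~$G/A$ made from~$\pi$ is that of Serre and~\cite{CMS}, and the function~$\psi$ below is the matrix coefficient of the vector in \cite[Prop.~3.6]{CMS}. The idea of averaging a rank-one projection to find an invariant line, used in Lemma~\ref{Half}, comes from Nicoara--Popa--Sasyk \cite{NPS} and \cite[Prop.~3.8]{CMS}, where Jolissaint \cite{Jolissaint} is also credited. Means of positive-definite functions go back to Godement \cite{Godement}. Our contribution is the shorter route described above. No result of~\cite{CMS} is used.
\end{rem}

The paper is arranged as follows. Section~\ref{PairsSect} recalls the definitions. Section~\ref{PosDefSect} defines~$\psi$ and proves the two inequalities. Section~\ref{MainSect} combines them to prove the theorem for triples, and Section~\ref{IntroSect} deduces Theorems~\ref{Main} and~\ref{Nilpotent}.

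\section{Pairs and triples with relative Property (T)} \label{PairsSect}

\begin{assump}
As in \cite[Assump.~2.1]{CMS}, all locally compact groups are second countable, and all Hilbert spaces are separable.
\end{assump}

\begin{defn}[{\cite[Defn.~1.1.1]{BHV}, \cite[Defn.~2.5]{CMS}}]
Let $H$ and~$M$ be closed subgroups of a locally compact group~$G$.
\begin{enumerate}
\item A vector~$\xi$ of a unitary representation~$\pi$ of~$G$ is \emph{$(Q,\epsilon)$-invariant} if $\|\pi(g)\xi - \xi\| \le \epsilon\|\xi\|$ whenever $g \in Q$. When nonzero vectors of this kind exist for all compact $Q \subseteq G$ and all $\epsilon > 0$, we say $\pi$ has \emph{almost-invariant vectors}.
\item The triple $(G,H,M)$ has \emph{\relT\ with approximation} if each $\delta > 0$ admits a compact $Q \subseteq H$ and an $\epsilon > 0$ with this property: in every unitary representation of~$G$, every $(Q,\epsilon)$-invariant unit vector is within distance~$\delta$ of an $M$-invariant vector.
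\end{enumerate}
\end{defn}

The next result is the only fact about \relT\ that we quote. As in~\cite{CMS}, it serves to translate between pairs and triples.

\begin{thm}[Jolissaint {\cite[Thm.~1.2]{Jolissaint}}] \label{JolissaintThm}
Let $H$ be a closed subgroup of a locally compact group~$G$. The pair $(G,H)$ has \relT\ if and only if the triple $(G,G,H)$ has \relT\ with approximation.
\end{thm}

\begin{notation}
In any unitary representation, $P_L$ denotes the orthogonal projection onto the vectors fixed by a subgroup~$L$.
\end{notation}

\section{Invariant vectors and positive-definite functions} \label{PosDefSect}

A function~$\phi$ on a group is \emph{positive definite} if all of the matrices $\bigl(\phi(g_j^{-1}g_i)\bigr)_{i,j}$ are positive semidefinite, and it is \emph{normalized} if $\phi(e) = 1$. The GNS construction \cite[Thm.~C.4.10]{BHV} writes such a function as $\langle \rho(g)v,v\rangle$, where $v$ is a cyclic unit vector for a unitary representation~$\rho$ of the underlying discrete group.

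\subsection{A positive-definite function on the quotient}

\begin{notation}
Throughout this section,
\begin{itemize}
\item $A$ is a closed, abelian, normal subgroup of a locally compact group~$G$,
\item $\pi$ is a unitary representation of~$G$ on~$\hilbert$, and
\item $\xi$ is a unit vector in~$\hilbert$.
\end{itemize}
\end{notation}

By the spectral theorem \cite[Thm.~D.3.1]{BHV}, there is a unique projection-valued measure~$E$ on~$\dual A$ with $\pi(a) = \int \lambda(a) \, dE(\lambda)$ for $a \in A$. Uniqueness gives $\pi(g)E(B)\pi(g)^{-1} = E(gB)$. For an orthonormal basis $\{e_n\}$ of~$\hilbert$, the finite measure $\nu(B) = \sum_n 2^{-n}\|E(B)e_n\|^2$ has the same null sets as~$E$, so it is quasi-invariant under~$G$. Put $D_g = d(g_*\nu)/d\nu$.

For $\eta,\zeta \in \hilbert$, define the density $\ip\eta\zeta \in L^1(\nu)$ and the function $|\eta| \in L^2(\nu)$ by
$$ \langle E(B)\eta,\zeta\rangle = \int_B \ip\eta\zeta \, d\nu \qquad\text{and}\qquad |\eta| = \ip\eta\eta^{1/2} . $$
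This pairing is Hermitian and sesquilinear, and $\ip\eta\eta \ge 0$. By testing against the countably many linear combinations with coefficients in $\mathbb{Q}[i]$, we see that, for any $\eta_1,\ldots,\eta_n \in \hilbert$,
\begin{equation} \label{PSD}
\text{the matrix $\bigl(\ip{\eta_i}{\eta_j}(\lambda)\bigr)_{i,j}$ is positive semidefinite for a.e.~$\lambda$.}
\end{equation}
In particular, $|\ip\eta\zeta| \le |\eta|\,|\zeta|$. Since $\langle E(B)\pi(g)\eta,\pi(g)\zeta\rangle = \langle E(g^{-1}B)\eta,\zeta\rangle$, we also have
\begin{equation} \label{Covariance}
\ip{\pi(g)\eta}{\pi(g)\zeta}(\lambda) = D_g(\lambda) \, \ip\eta\zeta(g^{-1}\lambda) \quad \text{for a.e.~$\lambda$.}
\end{equation}

\begin{defn}
With the convention that $0/0 = 0$, let
$$ K(\eta,\zeta) = \int_{\dual A} \frac{|\ip\eta\zeta|^2}{|\eta|\,|\zeta|} \, d\nu \qquad\text{and}\qquad \psi(g) = K\bigl(\pi(g)\xi,\xi\bigr) . $$
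The integrand is at most $|\eta|\,|\zeta|$, so the integral is finite.
\end{defn}

\begin{prop} \label{AlmInv}
There are a unitary representation~$\sigma$ of~$G$ that is trivial on~$A$, and a unit vector~$\xi'$, such that, for all $g \in G$,
$$ \psi(g) = \langle\sigma(g)\xi',\xi'\rangle \qquad\text{and}\qquad \|\sigma(g)\xi' - \xi'\| \le \sqrt2 \, \|\pi(g)\xi - \xi\| . $$
\end{prop}

\begin{proof}
The entrywise product of the matrix in \eqref{PSD} with its complex conjugate is positive semidefinite, by the Schur Product Theorem. It remains so when its $(i,j)$ entry is divided by $|\eta_i|\,|\eta_j|$. Integrating shows that $\bigl(K(\eta_i,\eta_j)\bigr)_{i,j}$ is positive semidefinite. Also, $K$ is $G$-invariant: by \eqref{Covariance}, applying $\pi(g)$ to both vectors changes the integrand from $k(\lambda)$ to $D_g(\lambda)\,k(g^{-1}\lambda)$, which has the same integral. Hence $\psi$ is positive definite. Since $\psi(e) = \int |\xi|^2 \, d\nu = 1$, the GNS construction provides $\sigma$ and a cyclic unit vector~$\xi'$.

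Let $x = \ip{\pi(g)\xi}{\xi}$ and $t = |\pi(g)\xi|\,|\xi|$. Then $|x|^2/t \ge 2\re x - t$, because $|x-t|^2 \ge 0$ (and $x = 0$ where $t = 0$). The Cauchy--Schwarz Inequality gives $\int t \, d\nu \le 1$, so $\psi(g) \ge 2\re\langle\pi(g)\xi,\xi\rangle - 1$. Therefore
$$ \|\sigma(g)\xi' - \xi'\|^2 = 2 - 2\psi(g) \le 4 - 4\re\langle\pi(g)\xi,\xi\rangle = 2\,\|\pi(g)\xi - \xi\|^2 . $$
As $\xi'$ is cyclic, this also shows that $\sigma$ is strongly continuous.

For $a \in A$, we have $\ip{\pi(a)\xi}{\xi}(\lambda) = \lambda(a)\,|\xi|^2(\lambda)$ and $|\pi(a)\xi| = |\xi|$, so $\psi(a) = 1$. Thus, $A$ fixes~$\xi'$. Since $A$ is normal and $\xi'$ is cyclic, $\sigma$ is trivial on~$A$.
\end{proof}

\subsection{Obtaining invariant vectors from a mean}

Proposition~\ref{AlmInv} carries almost-invariance from $\xi$ to~$\xi'$. The second inequality goes in the other direction.

\begin{prop} \label{NearInv}
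Let $M$ be a closed subgroup of~$G$, and let $F$ be its set of fixed points in~$\dual A$. If $F$ carries every finite $M$-invariant measure on~$\dual A$, then
$$ \|\xi - P_{M^{(1)}}\xi\| \le \sqrt2 \, \|\xi' - P_M\xi'\| . $$
\end{prop}

We will compute both sides as means, using the following standard construction.

\begin{notation}
For a countable group~$\Gamma$, choose a symmetric probability measure~$\beta$ on~$\Gamma$ that gives positive mass to every point. Let $\beta_n$ be its $2n$-fold convolution power, and write
$$ \mean_\Gamma(f) = \lim_{n\to\infty} \sum_{\gamma\in\Gamma} \beta_n(\gamma) f(\gamma) $$
for any bounded function~$f$ for which the limit exists. We also write $\Gamma' = [\Gamma,\Gamma]$.
\end{notation}

For every unitary representation~$\rho$ of~$\Gamma$, we have
\begin{equation} \label{Ergodic}
\sum_\gamma \beta_n(\gamma)\rho(\gamma) \to P_\Gamma \text{ strongly,} \qquad\text{so}\qquad \mean_\Gamma\bigl(\langle\rho(\cdot)v,w\rangle\bigr) = \langle P_\Gamma v,w\rangle .
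\end{equation}
Indeed, the sum is~$S^n$, where $S = \bigl(\sum \beta(\gamma)\rho(\gamma)\bigr)^2$ satisfies $0 \le S \le 1$. So it converges strongly to the projection onto $\ker(1-S)$. This kernel is the space of invariant vectors, because $2\langle(1-S)v,v\rangle = \sum \beta_1(\gamma)\|\rho(\gamma)v - v\|^2$.

\begin{lem} \label{Half}
If $\phi$ is a normalized positive-definite function on a countable group~$\Gamma$, then $2\,\mean_\Gamma\bigl(|\phi|^2\bigr) \le 1 + \mean_{\Gamma'}(\phi)$.
\end{lem}

\begin{proof}
Write $\phi(\gamma) = \langle\rho(\gamma)v,v\rangle$, and let $R$ be the orthogonal projection onto~$\mathbb{C}v$. Apply \eqref{Ergodic} to the conjugation action of~$\Gamma$ on Hilbert--Schmidt operators. This shows that
$$ T = \lim_{n\to\infty} \sum_\gamma \beta_n(\gamma) \, \rho(\gamma) R \rho(\gamma)^{-1} $$
exists, is compact, and commutes with~$\rho(\Gamma)$. As a limit of averages of rank-one projections, $T$ is positive and has trace at most~$1$. So an eigenvalue greater than~$1/2$, if there is one, is unique and simple. Its eigenspace is then a $\Gamma$-invariant line, on which $\Gamma'$ must act trivially. Hence $2T \le 1 + P_{\Gamma'}$, and
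\[ 2\,\mean_\Gamma\bigl(|\phi|^2\bigr) = 2\langle Tv,v\rangle \le 1 + \langle P_{\Gamma'}v,v\rangle = 1 + \mean_{\Gamma'}(\phi) . \qedhere \]
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{NearInv}]
Let $\Gamma$ be a countable, dense subgroup of~$M$. Then $\Gamma'$ is dense in~$M^{(1)}$, so $P_{\Gamma'} = P_{M^{(1)}}$, and \eqref{Ergodic} gives $\mean_\Gamma(\psi) = \|P_M\xi'\|^2$. Since $\xi$ and~$\xi'$ are unit vectors, the desired inequality is therefore equivalent to
\begin{equation} \label{Goal}
2\,\mean_\Gamma(\psi) \le 1 + \|P_{\Gamma'}\xi\|^2 .
\end{equation}

Let $\mu$ be the probability measure $|\xi|^2\nu$, and put
$$ \phi_\lambda(\gamma) = \frac{\ip{\pi(\gamma)\xi}{\xi}(\lambda)}{|\xi|^2(\lambda)} \qquad \text{for $\gamma \in \Gamma$.} $$
Since $\Gamma$ fixes $F$ pointwise, we have $D_\gamma = 1$ a.e.\ on~$F$. So \eqref{Covariance} shows that, a.e.\ on~$F$,
$$ |\pi(\gamma)\xi| = |\xi| \qquad\text{and}\qquad \ip{\pi(\gamma_j^{-1}\gamma_i)\xi}{\xi} = \ip{\pi(\gamma_i)\xi}{\pi(\gamma_j)\xi} . $$
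Because $\Gamma$ is countable, \eqref{PSD} now implies that $\phi_\lambda$ is a normalized positive-definite function on~$\Gamma$, for $\mu$-a.e.\ $\lambda \in F$. Splitting the integral that defines~$\psi$ yields
$$ \psi(\gamma) \le \int_F |\phi_\lambda(\gamma)|^2 \, d\mu(\lambda) + \theta(\gamma), \qquad\text{where}\quad \theta(\gamma) = \int_{\dual A \smallsetminus F} |\pi(\gamma)\xi|\,|\xi| \, d\nu . $$

We claim that $\mean_\Gamma(\theta) = 0$. By \eqref{Covariance}, $\theta$ is the matrix coefficient of~$|\xi|$ in the representation of~$\Gamma$ on $L^2(\dual A \smallsetminus F,\nu)$ given by $(\gamma f)(\lambda) = D_\gamma(\lambda)^{1/2} f(\gamma^{-1}\lambda)$. If $f$ is an invariant vector of this representation, then $|f|^2\nu$ is a finite $\Gamma$-invariant measure on~$\dual A$ that gives no mass to~$F$. It is $M$-invariant, since $\Gamma$ is dense and the action on~$\dual A$ is continuous. So $f = 0$, by hypothesis, and the claim follows from~\eqref{Ergodic}.

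As $|\phi_\lambda| \le 1$, the Dominated Convergence Theorem allows us to interchange means with integrals over~$F$. Also, $\int_F \phi_\lambda(\gamma) \, d\mu = \langle E(F)\pi(\gamma)\xi,\xi\rangle$. Hence, by Lemma~\ref{Half} and~\eqref{Ergodic},
$$ 2\,\mean_\Gamma(\psi) \le \int_F 2\,\mean_\Gamma\bigl(|\phi_\lambda|^2\bigr) \, d\mu \le 1 + \int_F \mean_{\Gamma'}(\phi_\lambda) \, d\mu = 1 + \langle E(F) P_{\Gamma'}\xi,\xi\rangle . $$
The projection $E(F)$ commutes with~$\pi(\Gamma)$, and thus with~$P_{\Gamma'}$, so the last term is at most $\|P_{\Gamma'}\xi\|^2$. This proves~\eqref{Goal}.
\end{proof}

\section{Proof of the main theorem} \label{MainSect}

We prove the main theorem in its general form for triples.

\begin{thm}[{\cite[Thm.~4.1]{CMS}}] \label{Triple}
Suppose $A$, $H$, and~$M$ are closed subgroups of a locally compact group~$G$, such that
\begin{itemize}
\item $A$ is abelian, normal in~$G$, and contained in~$M$,
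\item $HA$ is closed, and
\item the fixed points of~$M$ in~$\dual A$ carry every finite $M$-invariant measure on~$\dual A$.
\end{itemize}
If $(G/A, HA/A, M/A)$ has \relT\ with approximation, then so does $(G,H,M^{(1)})$.
\end{thm}

\begin{proof}
Given $\delta > 0$, choose a compact set $\overline Q \subseteq HA/A$ and $\epsilon > 0$, such that $(\overline Q,\epsilon)$-invariant unit vectors for~$G/A$ are always within $\delta/\sqrt2$ of $M/A$-invariant vectors. The map $H \to HA/A$ is a continuous, surjective homomorphism of $\sigma$-compact, locally compact groups, so it is open. Hence $\overline Q$ lies in the image of a compact subset~$Q$ of~$H$.

Let $\xi$ be a $(Q,\epsilon/\sqrt2)$-invariant unit vector in a unitary representation of~$G$. The vector~$\xi'$ of Proposition~\ref{AlmInv} is then $(\overline Q,\epsilon)$-invariant for a representation of~$G/A$, so $\|\xi' - P_M\xi'\| \le \delta/\sqrt2$. By Proposition~\ref{NearInv}, $\|\xi - P_{M^{(1)}}\xi\| \le \delta$.
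\end{proof}

\begin{rem}
Propositions~\ref{AlmInv} and~\ref{NearInv} replace the constants $3$ and~$7$ of the quantitative version \cite[Rem.~4.3]{CMS} by $\sqrt2$ and~$\sqrt2$. Equality holds in Proposition~\ref{NearInv} when $A$ is trivial, $G = M$ is finite, and $\pi$ is irreducible of dimension~$2$.
\end{rem}

\section{Proofs of the theorems in the Introduction} \label{IntroSect}

\begin{proof}[\bf Proof of Theorem~\ref{Main}]
By Theorem~\ref{JolissaintThm}, the triple $(G/A,G/A,H/A)$ has \relT\ with approximation. By Theorem~\ref{Triple}, so does $(G,G,H^{(1)})$. Therefore $(G,H^{(1)})$ has \relT.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Nilpotent}]
Relative Property~(T) passes to quotients, since representations can be pulled back. For the converse, assume $(G/N^{(1)},N^{ab})$ has \relT. We use induction on the nilpotence class of~$N$, the abelian case being trivial.

If $N$ is not abelian, let $A$ be the closure of the last nontrivial term of its descending central series. Then $A$ is normal in~$G$, central in~$N$, and contained in~$N^{(1)}$. The group $N/A$ has smaller class, and $(N/A)^{(1)} = N^{(1)}/A$, so $(G/A,N/A)$ has \relT\ by induction. Since $N$ acts trivially on~$\dual A$, Theorems~\ref{Main} and~\ref{JolissaintThm} show that $(G,G,N^{(1)})$ has \relT\ with approximation.

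Now let $\pi$ be a unitary representation of~$G$ with almost-invariant vectors, and let $P = P_{N^{(1)}}$. Every sufficiently invariant unit vector~$\xi$ satisfies $\|P\xi\| \ge 1/2$. Moreover, $P$ commutes with~$\pi(G)$, so $\|\pi(g)P\xi - P\xi\| \le \|\pi(g)\xi - \xi\|$. Thus, the representation of $G/N^{(1)}$ on the range of~$P$ has almost-invariant vectors. By assumption, it has a nonzero $N^{ab}$-invariant vector, and this vector is fixed by~$\pi(N)$.
\end{proof}

\end{document}
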